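\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\alg}{\mathbf}
\newcommand{\clone}{\mathsf}
\newcommand{\tuple}{\overline}
\newcommand{\Loc}{\clone{Loc}}
\newcommand{\Sand}{\clone{Sand}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lattice-based clones and the limits of Post's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Post, there are only countably many Boolean clones and each of them is finitely generated. We determine exactly which clones containing the operations of a finite lattice share these two properties. Over each finite lattice there is a largest such clone. If the lattice is distributive, it consists of the functions which preserve all congruences. Otherwise it consists of the functions which lie between the disjunctive and the conjunctive normal form of a monotone Boolean function. A clone which contains the lattice operations and does not lie below this clone has continuum many subclones. The distributive case extends beyond finite-valued logic: in any Kripke-style semantics with conjunction and disjunction, a single connective which is not truth-functional gives rise to continuum many fragments.
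\end{abstract}

\maketitle

\section{Introduction}

In most non-classical logics, conjunction and disjunction are interpreted as the meet and join of a lattice. This is the case in the three-valued logics of Kleene and Priest, in the four-valued Belnap--Dunn logic and its expansions, and in fuzzy, intuitionistic, and modal logics. The definable connectives of such a logic form a clone which contains the lattice operations. The \emph{fragments} of the logic, obtained by keeping only some of its definable connectives, are the subclones of this clone. A fragment need not contain conjunction or disjunction.

Post~\cite{post} showed that classical logic has countably many fragments, each of them finitely generated. Janov and Mu\v{c}nik~\cite{janov+mucnik} showed that both claims fail for the clone of all three-valued functions. The clones which arise in logic typically lie between these extremes. In his study of the expansions of Belnap--Dunn logic, P\v{r}enosil~\cite{prenosil} noted that Post's description carries over to the clone of the four-element distributive lattice of truth values. He asked whether the number of subclones remains countable when De~Morgan negation is added. We solve the general problem of which this is an instance:
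\begin{align*}
  & \text{which clones containing the operations of a finite lattice $\alg{L}$} \\
  & \text{have only countably many subclones?}
\end{align*}

For each $\alg{L}$ there turns out to be a largest such clone, and all of its subclones are finitely generated. If $\alg{L}$ is distributive, this is the clone of \emph{local} functions. These are the functions which act separately on each coordinate when $\alg{L}$ is represented as a lattice of sets. Over distributive lattices, Post's theorem therefore holds precisely for subdirect products of two-element algebras.

If $\alg{L}$ is not distributive, the answer is quite different. The disjunctive and the conjunctive normal form of a monotone Boolean function may then define distinct functions on $\alg{L}$. The largest clone consists of the functions \emph{sandwiched} between such a pair of normal forms. For example, a ternary function on the lattice $\alg{M}_{3}$ is sandwiched if it takes arbitrary values on triples of distinct atoms and agrees with the median elsewhere. All lattice terms are sandwiched, so Post's theorem extends to the term clone of \emph{every} finite lattice. On the other hand, adding any constant other than the two bounds to a finite non-distributive lattice yields continuum many subclones.

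Earlier results on this problem concern particular clones or families of clones. The subclones of maximal clones were counted by Demetrovics and Hann\'{a}k~\cite{demetrovics+hannak} and Marchenkov~\cite{marchenkov}, and Zhuk~\cite{zhuk} described the continuum of self-dual three-valued clones. Ratsa~\cite{ratsa} found continuum many fragments of three-valued G\"{o}del logic, and Karpenko~\cite{karpenko} raised the problem of separating the countable from the uncountable cases among three-valued logics. For fragments of modal logics, see the survey~\cite{modal-fragments}. The closest positive result is the theorem of Taimanov~\cite{taimanov} on many-sorted Boolean clones, which supplies the positive half of our distributive case.We first prove that clones of local and of sandwiched functions are finitely generated (Section~\ref{sec: generated}). We then give four constructions of infinite independent sets of functions (Section~\ref{sec: independent}). The use of such sets goes back to Janov and Mu\v{c}nik, and the relations in our second construction are modelled on those of~\cite{zhuk}. The heart of the argument is that a clone which escapes all four constructions must be local or sandwiched (Section~\ref{sec: classifying}). Finally, we apply the classification to logics (Section~\ref{sec: logics}). The distributive part of the argument does not use finiteness, so it also covers logics which are complete with respect to Kripke or neighbourhood frames.

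\section{Preliminaries}
\label{sec: preliminaries}

This section introduces the two kinds of functions which occur in the classification and records the published results on which we rely.

A \emph{clone} on a set $X$ is a set of finitary functions on $X$ which contains the projections and is closed under composition. Constants are treated as constant unary functions. A function \emph{preserves} a relation $R \subseteq X^{U}$ if applying it coordinatewise to members of $R$ always yields a member of $R$. The functions which preserve $R$ form a clone.

\begin{definition}[Tame clones]
A set of functions is \emph{independent} if none of its members lies in the clone generated by the others. A clone is \emph{tame} if it has no infinite independent subset.
\end{definition}

Distinct subsets of an independent set generate distinct clones. A clone which is not tame therefore has at least continuum many subclones. Tameness is inherited by subclones. It is also inherited by homomorphic images, since preimages of independent functions are independent. In particular, the restriction of a tame clone to a subset which it preserves is tame.

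The letter $\alg{L}$ always stands for a lattice with bounds $0 < 1$. A clone on $L$ is \emph{lattice-based} if it contains $\wedge$ and $\vee$. It need not contain the bounds. We write $\tuple{w} \leq d$ if each entry of the tuple $\tuple{w}$ lies below $d$, and we read $\tuple{w} \wedge y$ entrywise.

\begin{definition}[Points and local functions]
An element $d \in L$ is a \emph{point} if there is a largest element $d_{*}$ strictly below $d$. We define $\chi_{d}\colon L \to \{ 0, 1 \}$ by $\chi_{d}(a) = 1$ if and only if $a \geq d$. A function $f$ on $L$ is \emph{local} if for each point $d$ there is a Boolean function $f_{d}$ such that
\begin{align*}
  \chi_{d}(f(a_{1}, \dots, a_{n})) = f_{d}(\chi_{d}(a_{1}), \dots, \chi_{d}(a_{n})).
\end{align*}
\end{definition}

The local functions form a clone $\Loc(\alg{L})$, which contains all constants. In a finite lattice the points are the join irreducible elements, so each element is a join of points. In a distributive lattice each $\chi_{d}$ is a lattice homomorphism. If $\alg{L}$ is both finite and distributive, each congruence is an intersection of kernels of these homomorphisms. The local functions are then exactly the congruence-preserving functions, which were studied by Gr\"{a}tzer~\cite{gratzer}.

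Given an $n$-ary Boolean function $\varphi$ and $I \subseteq \{ 1, \dots, n \}$, we write $\varphi(I)$ for the value of $\varphi$ at the characteristic tuple of $I$.

\begin{definition}[Sandwiched functions]
A function $f$ on $L$ is \emph{sandwiched} if there is a monotone Boolean function $\varphi$ such that for all $\tuple{x}$
\begin{align*}
  \bigvee_{\varphi(I) = 1} \; \bigwedge_{i \in I} x_{i} ~ \leq ~ f(\tuple{x}) ~ \leq ~ \bigwedge_{\varphi(I) = 0} \; \bigvee_{i \notin I} x_{i}.
\end{align*}
Empty meets and joins are read as $1$ and $0$. The function $\varphi$ is necessarily the restriction of $f$ to $\{ 0, 1 \}$. We call it the \emph{shadow} of $f$.
\end{definition}

\begin{fact}
The sandwiched functions form a clone $\Sand(\alg{L})$, which contains $\wedge$, $\vee$, $0$, and $1$.
\end{fact}

\begin{proof}
These four functions and the projections are clearly sandwiched. Let $f, g_{1}, \dots, g_{n}$ have shadows $\varphi, \psi_{1}, \dots, \psi_{n}$. Given $J$, let $I = \{ i : \psi_{i}(J) = 1 \}$. If $\varphi(I) = 1$, then $f(g_{1}, \dots, g_{n}) \geq \bigwedge_{i \in I} g_{i} \geq \bigwedge_{j \in J} x_{j}$. The upper bound is dual.
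\end{proof}

A \emph{$k$-sorted Boolean clone} is a set of $k$-tuples of Boolean functions, the functions in each tuple having the same arity, which contains all tuples of identical projections and is closed under componentwise composition. A \emph{near-unanimity} function is a function of arity at least three which returns $x$ whenever all but at most one of its arguments are equal to $x$. We shall use the following results.

\begin{theorem}[Known results] \label{known}
~
\begin{enumerate}[\rm(i)]
\item {\rm (Post~\cite{post})} Each Boolean clone is finitely generated. Up to order duality, each clone $\clone{K}$ of monotone Boolean functions is of one of three kinds:
\begin{enumerate}[\rm(a)]
\item each member of $\clone{K}$ is a constant or a meet of variables,
\item $\clone{K}$ contains a near-unanimity function,
\item $\clone{K}$ contains $x \vee (y \wedge z)$, and each member of $\clone{K}$ lies above one of its variables.
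\end{enumerate}
\item {\rm (Baker and Pixley~\cite{baker+pixley})} A clone on a finite set $X$ which contains an $r$-ary near-unanimity function is generated by that function together with the members of the clone of arity at most $|X|^{r-1}$.
\item {\rm (Taimanov~\cite{taimanov}, see also~\cite{david+zhuk})} For finite $k$, each $k$-sorted Boolean clone is finitely generated.
\item {\rm (Erd\H{o}s~\cite{erdos})} For each $n$ there is a finite graph whose girth and chromatic number both exceed $n$.
\end{enumerate}
\end{theorem}

\section{Clones whose subclones are finitely generated}
\label{sec: generated}

Here we establish the positive half of the classification. For local functions it reduces at once to Taimanov's theorem. For sandwiched functions, the idea is that shadows either determine the functions uniquely, or else provide enough operations to interpolate them.

\begin{theorem}[Local clones] \label{local clones}
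If $\alg{L}$ is finite, each subclone of $\Loc(\alg{L})$ is finitely generated.
\end{theorem}

\begin{proof}
Let $d_{1}, \dots, d_{k}$ be the points of $\alg{L}$. The map $f \mapsto \langle f_{d_{1}}, \dots, f_{d_{k}} \rangle$ is injective and preserves projections and composition. Each subclone of $\Loc(\alg{L})$ is thus isomorphic to a $k$-sorted Boolean clone, and Theorem~\ref{known}(iii) applies.
\end{proof}

\begin{theorem}[Sandwiched clones] \label{sandwiched clones}
If $\alg{L}$ is finite, each subclone of $\Sand(\alg{L})$ is finitely generated. Moreover, only finitely many of these subclones have the same clone of shadows.
\end{theorem}

\begin{proof}
Let $\clone{D} \subseteq \Sand(\alg{L})$ be a clone and $\clone{K}$ its clone of shadows. By order duality it suffices to consider the three cases of Theorem~\ref{known}(i).

(a) For a constant or a meet of variables, the two bounds in the definition of a sandwiched function coincide. Thus $\clone{D}$ is determined by $\clone{K}$ and isomorphic to it.

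(b) Suppose that $f \in \clone{D}$ has a near-unanimity shadow of arity $r$. If all but one of the arguments of $f$ are equal to $x$, then the lower bound yields $f \geq x$ and the upper bound yields $f \leq x$. So $f$ is a near-unanimity function on $L$. By Theorem~\ref{known}(ii), the clone $\clone{D}$ is generated by functions whose arity is bounded in terms of $r$ and $|L|$. Both claims follow.

(c) Let $\clone{D}_{0}$ be generated by the members of $\clone{D}$ of arity at most $|L|^{2}$. It suffices to show that $\clone{D} = \clone{D}_{0}$. There is a ternary function $p \in \clone{D}_{0}$ with
\begin{align*}
  x \vee (y \wedge z) \leq p(x, y, z) \leq (x \vee y) \wedge (x \vee z).
\end{align*}
Consider an $n$-ary $f \in \clone{D}$. Its shadow lies above some variable, say $x_{1}$, hence so does $f$. Let $S$ be the set of all $n$-ary $g \in \clone{D}_{0}$ with $g \geq x_{1}$. For $g, h \in S$ we have $g \vee h = p(g, h, h)$ and $g \wedge h = p(x_{1}, g, h)$, so $S$ is a lattice.

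Given $\tuple{a}, \tuple{b} \in L^{n}$, let $f_{\tuple{a}, \tuple{b}}$ result from $f$ by replacing each variable $x_{j}$ by the first variable $x_{i}$ such that $a_{i} = a_{j}$ and $b_{i} = b_{j}$. This function depends on at most $|L|^{2}$ variables and lies above $x_{1}$, so it belongs to $S$. It agrees with $f$ at $\tuple{a}$ and at $\tuple{b}$. Consequently, $\bigwedge_{\tuple{b}} f_{\tuple{a}, \tuple{b}}$ lies below $f$ and agrees with $f$ at $\tuple{a}$. It follows that
\begin{align*}
  f & = \bigvee_{\tuple{a}} \bigwedge_{\tuple{b}} f_{\tuple{a}, \tuple{b}} \in S. \qedhere
\end{align*}
\end{proof}

\section{Independent sets in lattice-based clones}
\label{sec: independent}

We now turn to the negative half. Each of the four main lemmas of this section states a property of tame clones, and is proved by turning a failure of the property into an infinite independent set. The lattice $\alg{L}$ may be infinite throughout.

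Our independent sets will be indexed by graphs. By a \emph{graph} we mean a finite connected simple graph with at least three vertices. A \emph{non-edge} is a set of one or two vertices which is not an edge. A map $i \mapsto u_{i}$ from $G$ to $H$ is thus a homomorphism if and only if $\{ u_{i}, u_{j} \}$ is not a non-edge of $H$ for any edge $ij$ of $G$.

\begin{lemma}[Independence Lemma] \label{independence lemma}
Suppose that for each graph $G$ we are given a function $f_{G} \in \clone{C}$ and a relation $R_{G}$ such that
\begin{enumerate}[\rm(i)]
\item $f_{G}$ preserves $R_{H}$ whenever there is no homomorphism from $G$ to $H$, and
\item $f_{G}$ does not preserve $R_{G}$.
\end{enumerate}
Then $\clone{C}$ is not tame.
\end{lemma}

\begin{proof}
Let $G_{1}$ be the triangle. Using Theorem~\ref{known}(iv) and passing to a connected component, choose a graph $G_{n+1}$ whose girth and chromatic number exceed the number of vertices of $G_{n}$. Let $m < n$. There is no homomorphism $G_{n} \to G_{m}$ because of the chromatic numbers. There is no homomorphism $G_{m} \to G_{n}$ either, because the image of an odd cycle of $G_{m}$ would contain an odd cycle shorter than the girth of $G_{n}$. The relation $R_{G_{n}}$ is therefore preserved by $f_{G_{m}}$ exactly when $m \neq n$.
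\end{proof}

\begin{definition}[Internal functions]
A function $f$ on $L$ is \emph{internal} if $\bigwedge_{i} x_{i} \leq f(\tuple{x}) \leq \bigvee_{i} x_{i}$ for all $\tuple{x}$.
\end{definition}

The internal functions are those which preserve each interval of $\alg{L}$, so they form a lattice-based clone. \emph{For the rest of this section, $\clone{C}$ is a tame lattice-based clone of internal functions on $\alg{L}$.} This assumption is retained when we reverse the order or restrict to a non-trivial interval. Each lemma below may thus also be applied in its dual form and within an interval.

In the proofs, $i$ and $j$ range over the vertices of $G$, and $ij$ ranges over its edges. When $f_{G}$ is applied to members of a relation, we use the same letter for a variable and for the tuple substituted for it.

\begin{lemma}[Ideal Lemma] \label{ideal lemma}
Let $c, d \in L$ and $s \in \clone{C}$. If $s(x, \tuple{w}) \leq c$ for all $x \leq c$ and $\tuple{w} \leq d$, then $s(x, \tuple{w}) \wedge d \leq c$ for all $x \leq c$ and all $\tuple{w}$.
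\end{lemma}

\begin{proof}
Suppose that $s(a, \tuple{b}) \wedge d \nleq c$, where $a \leq c$. Take variables $x_{i}$ and $\tuple{w}_{i}$ for each vertex and $z_{e}$ for each edge of $G$. Write $y_{i}$ for the meet of all $z_{e}$ with $i \in e$, and let
\begin{align*}
  f_{G} := \bigvee_{i} \Big( s(x_{i}, \tuple{w}_{i} \wedge y_{i}) \wedge \bigwedge_{j \neq i} x_{j} \Big).
\end{align*}
The relation $R_{H}$ consists of the tuples $r$ indexed by the vertices of $H$ such that
\begin{enumerate}[(1)]
\item if $u$ and $v$ are distinct and non-adjacent, then $r(u) \leq d$ or $r(v) \leq d$,
\item $r(u) \leq c$ for some $u$.
\end{enumerate}

Apply $f_{G}$ to members of $R_{H}$. Observe that $f_{G} \leq x_{i} \vee x_{j}$ whenever $i \neq j$. Given $u$ and $v$ as in (1), two of the at least three tuples $x_{i}$ lie below $d$ at the same one of these two vertices. Hence the result satisfies (1).

Suppose that the result violates (2). Choose $u_{i}$ with $x_{i}(u_{i}) \leq c$. By the same observation, the vertices $u_{i}$ are distinct. At $u_{i}$, each disjunct other than the $i$-th lies below $c$, so the $i$-th does not. By the hypothesis on $s$ we get $y_{i}(u_{i}) \nleq d$. For an edge $e = ij$ we thus have $z_{e}(u_{i}) \nleq d$ and $z_{e}(u_{j}) \nleq d$, so $u_{i}$ and $u_{j}$ are adjacent by (1). This yields a homomorphism from $G$ to $H$.

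Now let $H = G$. Let $x_{i}$ be $a$ at $i$ and $d$ elsewhere, let $\tuple{w}_{i}$ be $\tuple{b}$ at $i$ and $0$ elsewhere, and let $z_{e}$ be $1$ on $e$ and $0$ elsewhere. These tuples lie in $R_{G}$. Each entry of the result lies above $s(a, \tuple{b}) \wedge d$, so the result violates (2). By the Independence Lemma, $\clone{C}$ is not tame.
\end{proof}

\begin{lemma}[Filter Lemma] \label{filter lemma}
Let $a \in L$, and let $s \in \clone{C}$ satisfy $s(x, \tuple{w}) \geq x$ on some two-element interval $\{ \bot, \top \}$ of $\alg{L}$. If $s(a, \tuple{w}) \geq a$ for all $\tuple{w} \leq a$, then $s(a, \tuple{w}) \geq a$ for all $\tuple{w}$.
\end{lemma}

\begin{proof}
Replacing $s$ by $s \wedge x$, we may assume that $s \leq x$ everywhere and $s = x$ on $\{ \bot, \top \}$. Suppose that $s(a, \tuple{b}) \ngeq a$. Take variables $x_{i}$, $y_{i}$, $\tuple{w}_{i}$ for each vertex of $G$, and let
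\begin{align*}
  f_{G} & := \Big[ \bigwedge_{i} \Big( s(x_{i}, \tuple{w}_{i} \wedge y_{i}) \vee \bigvee_{j \neq i} x_{j} \Big) \Big] \vee \bigvee_{ij} (y_{i} \wedge y_{j}), &
  g & := \bigvee_{i} x_{i} \vee \bigvee_{ij} (y_{i} \wedge y_{j}).
\end{align*}
Then $f_{G} \leq g$ everywhere and $f_{G} = g$ on $\{ \bot, \top \}$. A member of $R_{H}$ has an entry $r(u) \in L$ for each vertex $u$ and an entry $r(P) \in \{ \bot, \top \}$ for each non-edge $P$, subject to two conditions:
\begin{enumerate}[(1)]
\item if $r(P) = \bot$ and $u \in P$, then $r(u) \leq a$,
\item $r(P) = \top$ for some $P$, or $r(u) \geq a$ for some $u$.
\end{enumerate}
Condition (1) is preserved by meets and joins, hence by $g$, and hence by $f_{G}$.

Suppose that applying $f_{G}$ to members of $R_{H}$ results in a violation of (2). Then each $x_{i}$ is $\bot$ at every non-edge. Since singletons are non-edges, (1) and (2) provide a vertex $u_{i}$ with $x_{i}(u_{i}) = a$. At $u_{i}$, each conjunct in the square brackets other than the $i$-th lies above $a$, so the $i$-th does not. By the hypothesis on $s$ we get $y_{i}(u_{i}) \nleq a$. Thus $y_{i}(P) = \top$ for each non-edge $P$ containing $u_{i}$. If $\{ u_{i}, u_{j} \}$ were a non-edge for some edge $ij$, the result would be $\top$ there. So $i \mapsto u_{i}$ is a homomorphism.

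Now let $H = G$ and consider the following members of $R_{G}$:
\begin{itemize}
\item $x_{i}$ is $a$ at $i$, $0$ at the other vertices, and $\bot$ at all non-edges,
\item $y_{i}$ is $1$ at $i$, $0$ at the other vertices, and $\top$ exactly at the non-edges containing $i$,
\item $\tuple{w}_{i}$ is $\tuple{b}$ at all vertices and $\top$ at all non-edges.
\end{itemize}
The result is $\bot$ at each non-edge and lies below $s(a, \tuple{b})$ at each vertex, so it violates (2). By the Independence Lemma, $\clone{C}$ is not tame.
\end{proof}

These two lemmas will suffice for distributive lattices. The remaining two exploit a failure of distributivity.

\begin{lemma}[Point Lemma] \label{point lemma}
Let $d$ be a point and let $m \in L$ satisfy $m \geq d_{*}$ and $m \ngeq d$. Let $p \in \clone{C}$ be a binary function such that $x \leq m$ implies $p(x, y) \leq m$. Then $c \ngeq d$ implies $p(c, 1) \ngeq d$.
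\end{lemma}

\begin{proof}
Suppose that $c \ngeq d$ and $p(c, 1) \geq d$. Note that $c \wedge d \leq d_{*} \leq m$. Let
\begin{align*}
  f_{G}(z, \tuple{y}) & := p(z \wedge h, h) \wedge \bigwedge_{i} y_{i}, & \text{where } h & := \bigwedge_{ij} (y_{i} \vee y_{j}).
\end{align*}
The coordinates of $R_{H}$ are the non-edges of $H$ and the set $V$ of all its vertices. Its members are the tuples $r$ of the following three types:
\begin{enumerate}[(1)]
\item $r(P) \leq m$ for some non-edge $P$,
\item $r$ is constantly $c$,
\item $r \geq d$ everywhere, and there is a vertex $u$, called a \emph{witness}, such that $r = d$ at each coordinate containing $u$.
\end{enumerate}

Assume that there is no homomorphism from $G$ to $H$, and apply $f_{G}$ to members of $R_{H}$. If some argument has type (1), then so does the result. Otherwise there are three cases.
\begin{itemize}
\item Some $y_{i}$ has type (2) and some $y_{j}$ has type (3), with witness $u$. Then the result lies below $c \wedge d$ at $\{ u \}$, so it has type (1).
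\item All $y_{i}$ have type (2). If $z$ has type (2), then so does the result. If $z$ has type (3) with witness $u$, then $z \wedge h = c \wedge d$ at $\{ u \}$, so the result has type (1).
\item All $y_{i}$ have type (3), with witnesses $u_{i}$. If $z$ has type (3), then the result lies above $d$ and below each $y_{i}$, so it has type (3). If $z$ has type (2), choose an edge $ij$ such that $P = \{ u_{i}, u_{j} \}$ is a non-edge. Then $z \wedge h \leq c \wedge d$ at $P$, so the result has type (1).
\end{itemize}

Now let $H = G$. Let $z$ be constantly $c$, and let $y_{i}$ be $d$ at the coordinates containing $i$ and $1$ elsewhere. At each non-edge $h = 1$, so the result lies above $d$ there. This rules out types (1) and (2). At $V$ we have $h = d$, so the result lies below $m$ there. This rules out type (3). By the Independence Lemma, $\clone{C}$ is not tame.
\end{proof}

\begin{lemma}[Median Lemma] \label{median lemma}
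Let $q \in \clone{C}$ be a binary function such that $q(\bot, \top) = \top$ for some $\bot < \top$ in $\alg{L}$. If $\alg{M}$ is a sublattice of $\alg{L}$ such that $q(x, y) = x$ for all $x \leq y$ in $\alg{M}$, then $\alg{M}$ is distributive.
\end{lemma}

\begin{proof}
If not, we may assume that $M = \{ o, a_{1}, a_{2}, a_{3}, \iota \}$, with bottom $o$ and top $\iota$, is either the diamond $\alg{M}_{3}$ or the pentagon $\alg{N}_{5}$ with $a_{1} < a_{2}$. Define
\begin{align*}
  \mu(\tuple{x}) & := (x_{1} \vee x_{2}) \wedge (x_{1} \vee x_{3}) \wedge (x_{2} \vee x_{3}), \\
  t(\tuple{x}, y) & := \mu(\tuple{x}) \wedge \Big( x_{1} \vee \bigvee_{k \neq l} \big( (y \vee x_{k}) \wedge x_{l} \big) \Big),
\end{align*}
where $k, l \in \{ 1, 2, 3 \}$. The term $t$ lies between $\bigvee_{k \neq l} (x_{k} \wedge x_{l})$ and $\mu$, so it agrees with $\mu$ whenever $\tuple{x}$ lies in a distributive sublattice. In $\alg{M}$ this covers all triples except for the permutations of $\tuple{a} = \langle a_{1}, a_{2}, a_{3} \rangle$. Let $a^{*} := \mu(\tuple{a})$, which is $\iota$ in the diamond and $a_{2}$ in the pentagon. We need four facts about $\alg{M}$.
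\begin{enumerate}[(a)]
\item $t(\tuple{a}, o) = a_{1}$. This is a direct computation.
\item If $y \neq o$, then $t(\tuple{x}, y) = \mu(\tuple{x})$. We may assume that $\tuple{x}$ is a permutation of $\tuple{a}$. In the diamond, $y$ lies above an atom, and the other two atoms occur among the elements $(y \vee x_{k}) \wedge x_{l}$. In the pentagon, $y \geq a_{1}$ or $y \geq a_{3}$, and in either case $a_{2}$ occurs among these elements.
\item If no $x_{k}$ is $o$, then $t(\tuple{x}, y) \neq o$. This is clear if two of the $x_{k}$ are comparable. Otherwise they are the atoms of the diamond, and $t(\tuple{x}, y) \geq x_{1}$.
\item The set $Q := \{ \langle a_{1}, \iota \rangle, \langle a_{2}, o \rangle, \langle a_{3}, o \rangle, \langle a^{*}, o \rangle \}$ is preserved by $\mu$. Indeed, $\mu$ is a majority function which sends any three distinct members of $Q$ to $\langle a^{*}, o \rangle$.
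\end{enumerate}
Now let
\begin{align*}
  f_{G}(\tuple{x}, \tuple{y}) & := q \Big( t \big( \tuple{x}, \textstyle\bigvee_{i} y_{i} \big), g \Big), & \text{where } g & := x_{1} \vee x_{2} \vee x_{3} \vee \bigvee_{ij} (y_{i} \wedge y_{j}).
\end{align*}
The first argument of $q$ lies below the second. Hence $f_{G} = t(\tuple{x}, \bigvee_{i} y_{i})$ on $M$, while $f_{G} = g$ on $\{ \bot, \top \}$. A member of $R_{H}$ has entries $r(\alpha) \in M$ and $r(\beta) \in \{ o, \iota \}$, and an entry $r(P) \in \{ \bot, \top \}$ for each non-edge $P$, subject to two conditions:
\begin{enumerate}[(1)]
\item if $r(\alpha) = o$, then there is a vertex $u$ such that $r(P) = \top$ whenever $u \in P$,
\item if $r(P) = \bot$ for all $P$, then $\langle r(\alpha), r(\beta) \rangle \in Q$.
\end{enumerate}

Apply $f_{G}$ to members of $R_{H}$. If the result is $o$ at $\alpha$, then by (c) so is some $x_{k}$. The result lies above $x_{k}$ at each non-edge, so it satisfies (1). Suppose that it violates (2). Then each $x_{k}$ is $\bot$ at all non-edges, so $\langle x_{k}(\alpha), x_{k}(\beta) \rangle \in Q$. By (b) and (d), we must have $y_{i}(\alpha) = o$ for each $i$. Let $u_{i}$ be a vertex provided for $y_{i}$ by (1). If $\{ u_{i}, u_{j} \}$ were a non-edge for some edge $ij$, the result would be $\top$ there. So $i \mapsto u_{i}$ is a homomorphism.

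Now let $H = G$. Let $x_{1}$, $x_{2}$, $x_{3}$ be $\langle a_{1}, \iota \rangle$, $\langle a_{2}, o \rangle$, $\langle a_{3}, o \rangle$ at $\langle \alpha, \beta \rangle$ and $\bot$ at all non-edges. Let $y_{i}$ be $o$ at $\alpha$ and $\beta$, and $\top$ exactly at the non-edges containing $i$. These tuples lie in $R_{G}$. The result is $\bot$ at all non-edges, and by (a) it is $\langle a_{1}, o \rangle \notin Q$ at $\langle \alpha, \beta \rangle$. By the Independence Lemma, $\clone{C}$ is not tame.
\end{proof}

\section{Classifying lattice-based clones}
\label{sec: classifying}

We shall now see that the four lemmas leave room only for local and sandwiched functions. In the lemmas of this section, $\clone{C}$ is still a tame lattice-based clone of internal functions. The first step is to propagate inequalities from a two-element interval to the whole lattice.

\begin{lemma}[Propagation Lemma] \label{propagation lemma}
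Let $d$ be a point, $s \in \clone{C}$, and $a, \tuple{b}$ in $L$.
\begin{enumerate}[\rm(i)]
\item If $s(x, \tuple{w}) \geq x$ on $\{ d_{*}, d \}$ and $a \geq d$, then $s(a, \tuple{b}) \geq d$.
\item If $s(x, \tuple{w}) \leq x$ on $\{ d_{*}, d \}$ and $a \vee d_{*} \ngeq d$, then $s(a, \tuple{b}) \ngeq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s'(z, x, \tuple{w}) := s(z \vee x, \tuple{w})$, and write $\tuple{v}$ for $x, \tuple{w}$. Then $s'(z, \tuple{v}) \geq z$ on $\{ d_{*}, d \}$. Apply the dual of the Ideal Lemma (Lemma~\ref{ideal lemma}) in the interval $[0, d]$, with $d$ and $d_{*}$ in the roles of $c$ and $d$. It yields $s'(d, \tuple{v}) \vee d_{*} = d$, and hence $s'(d, \tuple{v}) = d$, for all $\tuple{v} \leq d$. By the Filter Lemma (Lemma~\ref{filter lemma}), $s'(d, \tuple{v}) \geq d$ for all $\tuple{v}$. In particular, $s(a, \tuple{b}) = s'(d, a, \tuple{b}) \geq d$.

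(ii) Let $s'(z, x, \tuple{w}) := s(z \wedge x, \tuple{w})$, so that $s'(z, \tuple{v}) \leq z$ on $\{ d_{*}, d \}$. The dual of the Filter Lemma, applied to the element $d_{*}$ of the interval $[0, d]$, yields $s'(d_{*}, \tuple{v}) \leq d_{*}$ for all $\tuple{v} \leq d$. That is,
\begin{align*}
  s(x, \tuple{w}) \leq d_{*} \text{ for all } x \leq d_{*} \text{ and } \tuple{w} \leq d.
\end{align*}
Let $c := a \vee d_{*}$. Then $c \wedge d = d_{*}$, so $s'(z, \tuple{v}) \leq d_{*} \leq c$ for all $z \leq c$ and $\tuple{v} \leq d$. By the Ideal Lemma, $s(a, \tuple{b}) \wedge d = s'(a, a, \tuple{b}) \wedge d \leq c$. Since $d \nleq c$, it follows that $s(a, \tuple{b}) \ngeq d$.
\end{proof}

\begin{lemma}[Locality Lemma] \label{locality lemma}
If $\alg{L}$ is distributive, then $\clone{C} \subseteq \Loc(\alg{L})$.
\end{lemma}

\begin{proof}
Let $d$ be a point and $f \in \clone{C}$. Let $f_{d}$ be the Boolean function obtained by restricting $f$ to the interval $\{ d_{*}, d \}$. Given $\tuple{a}$, let $I := \{ i : a_{i} \geq d \}$ and $c := \bigvee_{i \notin I} a_{i}$. Since $\chi_{d}$ is a homomorphism, $c \vee d_{*} \ngeq d$. Let $g(z, z', \tuple{x})$ result from $f$ by substituting $z \vee x_{i}$ for $x_{i}$ if $i \in I$, and $z' \wedge x_{i}$ for $x_{i}$ if $i \notin I$. Then $g(d, c, \tuple{a}) = f(\tuple{a})$.

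If $f_{d}(I) = 1$, then $g \vee z' \geq z$ on $\{ d_{*}, d \}$. By part (i) of the Propagation Lemma, $f(\tuple{a}) \vee c \geq d$, hence $f(\tuple{a}) \geq d$. If $f_{d}(I) = 0$, then $g \wedge z \leq z'$ on $\{ d_{*}, d \}$. By part (ii), applied to the variable $z'$, we get $f(\tuple{a}) \wedge d \ngeq d$, hence $f(\tuple{a}) \ngeq d$. In both cases $\chi_{d}(f(\tuple{a})) = f_{d}(I)$.
\end{proof}

In the non-distributive case we need to show that a function behaves in the same way on all two-element intervals. The next lemma shows that a binary function which does not do so splits the lattice into two factors.

\begin{lemma}[Splitting Lemma] \label{splitting lemma}
Let $\alg{L}$ be finite, let $q \in \clone{C}$ be binary, and let $k := q(0, 1)$. Then
\begin{enumerate}[\rm(i)]
\item $q(x, y) = y$ if $x \leq y \leq k$, and $q(x, y) = x$ if $k \leq x \leq y$,
\item $x \mapsto \langle x \wedge k, x \vee k \rangle$ is a lattice embedding of $\alg{L}$ into $[0, k] \times [k, 1]$,
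\item if $0 < k < 1$, then $\alg{L}$ is distributive.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the order and swapping the arguments of $q$ leaves $k$ unchanged, so we may argue by duality. Let $p(x, y) := q(x, x \vee y)$. Then $x \leq p(x, y) \leq x \vee y$ and $p(0, 1) = k$.

Let $d$ be a point. On $\{ d_{*}, d \}$ the function $p$ is either $x \vee y$ or $x$. In the former case, part (i) of the Propagation Lemma shows that
\begin{align*}
  y \geq d \text{ implies } p(x, y) \geq d, \tag{$*$}
\end{align*}
and in particular that $d \leq k$. In the latter case, part (ii) with $a = 0$ shows that $d \nleq k$. Thus $(*)$ holds for all points $d \leq k$, while $p = x$ on $\{ d_{*}, d \}$ for all points $d \nleq k$.

(i) Each $y \leq k$ is a join of points below $k$, so $(*)$ yields the first claim. The second is dual.

(ii) We claim that for each point $d$
\begin{align*}
  d \leq c \vee k \text{ implies } d \leq c \text{ or } d \leq k. \tag{$**$}
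\end{align*}
Suppose that $d \nleq k$ and $d \nleq c$. Let $m$ be maximal such that $m \geq d_{*}$ and $m \ngeq d$. The function $s(z, x, y) := p(z \wedge x, y) \vee z$ equals $z$ on $\{ d_{*}, d \}$. By the Propagation Lemma $s(m, x, y) \ngeq d$, so $s(m, x, y) = m$ by maximality. Thus $x \leq m$ implies $p(x, y) \leq m$. The Point Lemma (Lemma~\ref{point lemma}) now yields $p(c, 1) \ngeq d$. But $p(c, 1) \geq c$, and $p(c, 1) \geq k$ by $(*)$. This proves $(**)$.

By $(**)$, each point below $(x \vee k) \wedge (y \vee k)$ lies below $(x \wedge y) \vee k$. So $x \mapsto x \vee k$ is a lattice homomorphism, and dually so is $x \mapsto x \wedge k$. Suppose that $x$ and $y$ have the same images under both maps, and let $d \leq x$ be a point. If $d \leq k$, then $d \leq x \wedge k \leq y$. Otherwise $d \leq y \vee k$ yields $d \leq y$ by $(**)$. Hence $x \leq y$, and by symmetry $x = y$.

(iii) By (i), the Median Lemma (Lemma~\ref{median lemma}) applies to the pair $0 < k$ and the sublattice $[k, 1]$. This sublattice is thus distributive. Dually, so is $[0, k]$. The claim now follows from (ii).
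\end{proof}

\begin{lemma}[Sandwich Lemma] \label{sandwich lemma}
If $\alg{L}$ is finite and not distributive, then $\clone{C} \subseteq \Sand(\alg{L})$.
\end{lemma}

\begin{proof}
By the Splitting Lemma, each binary $q \in \clone{C}$ satisfies either $q(x, y) = y$ for all $x \leq y$ or $q(x, y) = x$ for all $x \leq y$. This applies to all binary functions obtained from a given $f \in \clone{C}$ by identifying variables. Therefore $f$ preserves each two-element chain, and induces the same Boolean function on all of them. Since each element is a join of points, part (i) of the Propagation Lemma and its dual yield a transfer principle for $s \in \clone{C}$:
\begin{align*}
  \text{if $s(x, \tuple{w}) \geq x$ or $s(x, \tuple{w}) \leq x$ holds on $\{ 0, 1 \}$, then it holds on $L$.}
\end{align*}

We next show that each $f \in \clone{C}$ is monotone on $\{ 0, 1 \}$. If not, identifying variables yields a ternary $g \in \clone{C}$ with $g(0, 0, 1) = 1$ and $g(0, 1, 1) = 0$. Working with four variables $u, v, y, z$, let
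\begin{align*}
  y' := g(u \wedge v \wedge y \wedge z, ~ y, ~ u \vee v \vee y \vee z),
\end{align*}
and define $z'$ likewise with $z$ as the middle argument. On $\{ 0, 1 \}$ these are the negations of $y$ and $z$, unless all four variables are equal, in which case $y'$ and $z'$ take their common value. The inequalities
\begin{align*}
  u & \leq (u \wedge y) \vee (u \wedge z) \vee (u \wedge y' \wedge z'), & (y \vee z) \wedge y' \wedge z' & \leq v
\end{align*}
thus hold on $\{ 0, 1 \}$, and by transfer on $L$. Taking $v = 0$ and $u = x \wedge (y \vee z)$ gives $x \wedge (y \vee z) \leq (x \wedge y) \vee (x \wedge z)$. This contradicts the assumption that $\alg{L}$ is not distributive.

Finally, let $\varphi$ be the restriction of $f \in \clone{C}$ to $\{ 0, 1 \}$, and let $\varphi(I) = 1$. Substitute $z \vee x_{i}$ for $x_{i}$ in $f$ for each $i \in I$. By monotonicity the resulting function lies above $z$ on $\{ 0, 1 \}$, and by transfer on $L$. Taking $z = \bigwedge_{i \in I} x_{i}$ gives $f(\tuple{x}) \geq \bigwedge_{i \in I} x_{i}$. The upper bound is dual.
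\end{proof}

It remains to remove the restriction to internal functions.

\begin{theorem}[Tame lattice-based clones] \label{tame clones}
Let $\clone{C}$ be any tame lattice-based clone on $\alg{L}$.
\begin{enumerate}[\rm(i)]
\item If $\alg{L}$ is distributive, finite or not, then $\clone{C} \subseteq \Loc(\alg{L})$.
\item If $\alg{L}$ is finite and not distributive, then $\clone{C} \subseteq \Sand(\alg{L})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The internal members of $\clone{C}$ form a tame lattice-based clone. For each $f \in \clone{C}$ this clone contains $f^{\circ}(\tuple{x}, y, z) := (f(\tuple{x}) \vee y) \wedge z$. By the Locality Lemma or the Sandwich Lemma, $f^{\circ}$ lies in $\Loc(\alg{L})$ or in $\Sand(\alg{L})$, respectively. Both of these clones contain the constants $0$ and $1$, and $f(\tuple{x}) = f^{\circ}(\tuple{x}, 0, 1)$.
\end{proof}

\begin{theorem}[Lattice-based clones with countably many subclones] \label{main theorem}
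The following are equivalent for each clone $\clone{C}$ which contains the meet and join of a finite lattice $\alg{L}$:
\begin{enumerate}[\rm(i)]
\item each subclone of $\clone{C}$ is finitely generated,
\item $\clone{C}$ has countably many subclones,
\item $\clone{C}$ has fewer than continuum many subclones,
\item $\clone{C}$ is tame,
\item either $\alg{L}$ is distributive and $\clone{C} \subseteq \Loc(\alg{L})$, or $\alg{L}$ is not distributive and $\clone{C} \subseteq \Sand(\alg{L})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\clone{C}$ is a countable set, (i) implies (ii), which implies (iii). We observed in Section~\ref{sec: preliminaries} that (iii) implies (iv). By Theorem~\ref{tame clones}, (iv) implies (v). By Theorems~\ref{local clones} and~\ref{sandwiched clones}, (v) implies (i).
\end{proof}

\section{Counting the fragments of logics}
\label{sec: logics}

We close by spelling out what the classification says about logics. We begin with the finite-valued ones.

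\begin{corollary}[Deciding the number of fragments]
Given the truth tables of finitely many connectives on a finite set, two of which are specified as the meet and join of a lattice, one can decide in polynomial time whether the clone which they generate has countably many or continuum many subclones.
\end{corollary}

\begin{proof}
Distributivity can be checked in polynomial time. Since $\Loc(\alg{L})$ and $\Sand(\alg{L})$ are clones, it suffices to test the given connectives. Locality is a condition on pairs of rows of a table. The sandwich inequalities for an $n$-ary connective involve $2^{n} \leq |L|^{n}$ sets $I$ for each row.
\end{proof}

Recall that the values $\mathsf{t}$, $\mathsf{f}$, $\mathsf{n}$, $\mathsf{b}$ of Belnap--Dunn logic form a four-element Boolean lattice with bottom $\mathsf{f}$ and top $\mathsf{t}$. The values $\mathsf{t}$ and $\mathsf{b}$ count as true, while $\mathsf{f}$ and $\mathsf{b}$ count as false. De~Morgan negation swaps $\mathsf{t}$ and $\mathsf{f}$ and fixes $\mathsf{n}$ and $\mathsf{b}$.

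\begin{corollary}[Four-valued clones]
A clone on $\{ \mathsf{t}, \mathsf{f}, \mathsf{n}, \mathsf{b} \}$ which contains $\wedge$ and $\vee$ has countably many subclones if and only if it lies below the clone generated by $\wedge$, $\vee$, $\mathsf{n}$, $\mathsf{b}$, and Boolean negation. In particular, the clone of the four-element De~Morgan algebra has continuum many subclones.
\end{corollary}

\begin{proof}
The points are $\mathsf{b}$ and $\mathsf{n}$. A function is thus local if and only if the truth of its value depends only on which arguments are true, and the falsity of its value only on which arguments are false. Such a function has the form $(\mathsf{b} \wedge g) \vee (\mathsf{n} \wedge h)$ for Boolean terms $g$ and $h$. Conversely, the listed generators are local. De~Morgan negation is not local, since it sends the true values $\mathsf{t}$ and $\mathsf{b}$ to $\mathsf{f}$ and $\mathsf{b}$.
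\end{proof}

The last claim answers the question of~\cite{prenosil} recalled in the introduction.

For a logic given by a variety $\mathcal{V}$, the fragments are the subclones of the clone of all terms modulo the identities of $\mathcal{V}$. Let us call $\mathcal{V}$ \emph{frame complete} if it is generated by algebras whose $\{ \wedge, \vee \}$-reduct is the lattice of all upsets of a non-empty poset. Nothing is assumed about the other connectives. This covers modal logics complete for Kripke or neighbourhood frames, relevance logics complete for Routley--Meyer frames, and every variety of expanded distributive lattices which is generated by its finite members.

\begin{theorem}[Frame complete logics]
Let $\mathcal{V}$ be a frame complete variety in a finite signature. If $\mathcal{V}$ is generated by two-element algebras, then it has countably many fragments, all finitely generated. Otherwise it has continuum many fragments.
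\end{theorem}

\begin{proof}
There are finitely many two-element algebras in the signature up to isomorphism. If some of them generate $\mathcal{V}$, then the clone of $\mathcal{V}$ is isomorphic to a $k$-sorted Boolean clone, and Theorem~\ref{known}(iii) applies to its subclones.

Conversely, suppose that $\mathcal{V}$ has fewer than continuum many fragments. Then its clone is tame. Hence so is the clone of each generating algebra $\alg{A}$ of upsets of a poset $W$. Each principal upset is a point of $\alg{A}$. By Theorem~\ref{tame clones}(i), for each $w \in W$ the map which records whether an upset contains $w$ is a homomorphism from $\alg{A}$ onto a two-element algebra. These maps separate the elements of $\alg{A}$, so $\mathcal{V}$ is generated by two-element algebras.
\end{proof}

For instance, the box operator of a Kripke frame is local exactly when no world sees any world other than itself. A Kripke complete normal modal logic therefore has countably many fragments if and only if it contains $p \rightarrow \Box p$.

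All four constructions of Section~\ref{sec: independent} use the two lattice operations. We do not know whether there is a decidable criterion for clones which are only assumed to contain a semilattice operation, or only a majority function.

\end{document}
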